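\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{Def}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Uu}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Stab}{\mathrm{Stab}^{\mu}}
\newcommand{\Mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Generic translates and \(\mu\)-stabilizers in ACF}
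\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(G\) be a linear algebraic group over an algebraically closed field
\(\kk\), and let \(p\) be a residually algebraic type on \(G\). Kamensky,
Starchenko and Ye proved that \(\Stab(p)\) is a solvable algebraic group, which
is infinite when \(p\) is centered at infinity and has the dimension of \(p\)
when \(p\) is \(\mu\)-reduced. We give a short proof of their theorem, by
computing \(\Stab(p)\) from the residue field of a generic translate of \(p\).
Quantifier elimination for algebraically closed valued fields is the only
model-theoretic theorem used.
\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a group definable in an o-minimal structure. Peterzil and
Steinhorn~\cite{PSte} showed that a definable curve going to infinity in \(G\)
gives rise to a one-dimensional subgroup. Peterzil and Starchenko~\cite{PSta}
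recognized this subgroup as the stabilizer of the tube \(\mu\cdot p\), where
\(p\) is the type at the end of the curve and \(\mu\) is the group of
infinitesimals.

Now let \(G\) be a linear algebraic group over an algebraically closed field
\(\kk\). Kamensky, Starchenko and Ye~\cite{KSY} carried the construction over
to this setting. They place \(\kk\) inside an algebraically closed valued field
with valuation ring \(\OO\), and take for \(\mu\) the kernel of the residue map
on \(G(\OO)\). The main difficulty is to show that the stabilizer of a tube is
large enough. They do this by analyzing the set \(G(\OO)a\cap V\), where \(a\)
realizes the type and \(V\) is its Zariski closure. Their analysis uses theorems
of Hrushovski and Loeser~\cite{HL} on definable connectedness, notably the
finiteness of the number of components of a definable set. It also uses a
saturation property of Hahn fields and a theorem of Halevi~\cite{Hal} on
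varieties over \(\OO\). Ye's later work over a nontrivially valued
base~\cite{Ye} also relies on~\cite{HL}, and obtains its dimension formula by
reduction to~\cite{KSY}.

It is reasonable to ask whether any of these tools is needed. We show that none
of them is.

\subsection*{Main results}
We prove the following theorem, in every characteristic. The terminology is
recalled in \S\ref{ss:setting}.

\begin{thm}[Main theorem, {\cite[Theorem~1.2]{KSY}}]\label{thm:main}
Let \(p\) be a residually algebraic type over \(\kk\) on a linear algebraic
group \(G\).
\begin{enumerate}
\item If \(p\) is centered at infinity, then \(\Stab(p)\) is infinite.
\item If \(p\) is \(\mu\)-reduced, then \(\dim\Stab(p)=\dim p\).
\item In all cases, \(\Stab(p)\) is a solvable algebraic subgroup of \(G\).
\end{enumerate}
\end{thm}

The idea is to multiply a realization \(a\) of \(p\) by a generic element \(g\)
of \(G(\OO)\). For connected \(G\), the residue field of \(\kk(ga)\) is then a
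subfield \(R_p\) of \(\kk(G)\), and \(\Stab(p)\) turns out to be the group of
right translations that fix \(R_p\) pointwise. This leads to the formula
\[
  \dim\Stab(p)=\dim G-\trdeg(R_p/\kk)=\min\{\dim q:\mu\cdot q=\mu\cdot p\},
\]
which gives (1) and (2) together. To find a type \(q\) attaining the minimum, we
lift a transcendence basis of \(R_p\) to rational functions on \(G\), and move
\(a\) by an element of \(G(\OO)\) so that these functions take values in
\(\kk\). Apart from quantifier elimination, the proof needs only textbook
algebraic geometry: the dimension of the fibres of a morphism, and the
projectivity of the flag variety. No result of~\cite{KSY} is used.

Several ingredients are classical. Generic translation is the usual way of
producing invariant valuations, and their residue fields are standard objects in
the theory of equivariant embeddings; see Sumihiro~\cite{Sum}, Luna and
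Vust~\cite[\S4]{LV}, Knop~\cite[Lemma~1.4]{Knop}, and Coles~\cite[\S3]{Coles}
for a version on Berkovich spaces. The correspondence between subgroups and
invariant subfields of \(\kk(G)\) goes back to Abe and Kanno~\cite{AK} and
Bia{\l}ynicki-Birula~\cite{BB}. The solvability argument is a geometric form of
the one in~\cite{KSY}. We prove what we need of all these. What appears to be
new is the description of tubes in Proposition~\ref{prp:tube}, and its use in
Theorem~\ref{thm:dim}.

\subsection*{Structure of the paper}
In \S\ref{sec:stab} we recall the definitions, construct \(R_p\), and express
\(\Stab(p)\) in terms of it. In \S\ref{sec:proof} we prove the dimension formula,
followed by solvability.

\section{\texorpdfstring{\(\mu\)}{mu}-stabilizers via generic translates}
\label{sec:stab}

\subsection{Types and tubes}\label{ss:setting}
Let \(\Uu\) be a monster model of ACVF, the theory of algebraically closed
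nontrivially valued fields, containing \(\kk\) as a trivially valued subfield.
Let \(\OO\) be its valuation ring and \(\Omega\supseteq\kk\) its residue field.
We write \(\res x\) or \(\bar x\) for the residue of \(x\), and put
\(\res x=\infty\) if \(x\in\Uu\setminus\OO\). (In~\cite{KSY} an embedding of
\(\Omega\) in \(\Uu\) is also named. It plays no role in the definitions below.)

\begin{fact}[{\cite[Theorem~2.1.1]{HHM}}]
ACVF eliminates quantifiers in the language of rings with the relation
\(\val x\le\val y\). It also does so in the language with sorts for the field,
the value group and the residue field, and with symbols for \(\val\) and for
\((x,y)\mapsto\res(x/y)\).
\end{fact}

We use this in three ways.
\begin{enumerate}
\item[(Q1)] A subset of \(\Uu^r\) definable over a subfield \(L\) is a Boolean
combination of sets \(\{y:\val F(y)\le\val F'(y)\}\) with \(F,F'\in L[y]\).
\item[(Q2)] An algebraically closed, nontrivially valued subfield of \(\Uu\) is
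an elementary submodel.
\item[(Q3)] Let \(\tau:L\to L'\) be an isomorphism of small subfields of \(\Uu\)
with \(\res\tau(x)=\res x\) for all \(x\in L\), and let \(C\subseteq\Omega\) be
small. Then \(\tau\) extends to an automorphism of \(\Uu\) fixing \(C\)
pointwise.
\end{enumerate}
For (Q3), note that \(\tau\) preserves the valuation ring. Together with the
induced map of value groups and the identity on the field generated by \(C\) and
the residue field of \(L\), it is an isomorphism of three-sorted substructures.

A \emph{type} will mean a complete type over \(\kk\) of a point of \(G(\Uu)\),
identified with its set of realizations. Let \(a\models p\). We put
\(\dim p=\trdeg(\kk(a)/\kk)\). The type \(p\) is \emph{residually algebraic} if
the residue field of \(\kk(a)\) is algebraic over \(\kk\), hence equal to
\(\kk\). It is \emph{centered at infinity} if it is unbounded. All that we need
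from this condition is that it implies \(a\notin G(\OO)\), since \(G(\OO)\) is
bounded.

Let \(\mu\) be the kernel of \(G(\OO)\to G(\Omega)\), and write \(p\sim q\) if
\(\mu\cdot p=\mu\cdot q\). The group \(\mu\) is definable over \(\kk\). So,
applying automorphisms, we see that for any \(a\models p\) we have \(p\sim q\) if
and only if \(\ve a\models q\) for some \(\ve\in\mu\).

\begin{Def}
A type \(p\) is \emph{\(\mu\)-reduced} if \(\dim p\le\dim q\) for all
\(q\sim p\). The \emph{\(\mu\)-stabilizer} of \(p\) is the stabilizer of
\(\mu\cdot p\) in \(G(\kk)\). Since \(G(\kk)\) normalizes \(\mu\), this is
\[
  \Stab(p)=\{h\in G(\kk):hp\sim p\}.
\]
We identify algebraic subgroups of \(G\) with their groups of \(\kk\)-points.
\end{Def}

It is enough to prove Theorem~\ref{thm:main} for connected groups. Indeed, right
translation by an element of \(G(\kk)\) preserves all the notions above and does
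not change \(\Stab(p)\). So we may assume that \(p\) lies in the identity
component \(G^0\). A point of \(G(\OO)\) lies in the same component as its
residue, so \(\mu\subseteq G^0(\Uu)\). Hence every \(q\sim p\) lies in \(G^0\),
and \(\Stab(p)\subseteq G^0(\kk)\).

\begin{conv}
From now on \(G\) is connected, of dimension \(n\).
\end{conv}

\subsection{The residue field of a generic translate}
We begin with the usual computation behind the Gauss valuation.

\begin{lem}\label{lem:gauss}
Let \(\kk\subseteq L\subseteq\Uu\) be a field with residue field \(\kk\), let
\(X\) be an affine variety over \(\kk\), and let
\(0\ne F\in L\otimes_\kk\kk[X]\). There are \(c\in L^\times\) and
\(0\ne F_0\in\kk[X]\) such that
\[
  \res(F(x)/c)=F_0(\bar x)\qquad\text{for all }x\in X(\OO).
\]
In particular, \(\val F(x)=\val c\) whenever \(F_0(\bar x)\neq0\).
\end{lem}

\begin{proof}
Write \(F=\sum c_iF_i\), with \(c_i\in L\) and with the \(F_i\in\kk[X]\) linearly
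independent over \(\kk\). Let \(c\) be a coefficient of least valuation, and take
\(F_0=\sum\res(c_i/c)F_i\).
\end{proof}

Call \(g\in G(\OO)\) \emph{generic} if \(\bar g\) is a generic point of \(G\) over
\(\kk\). Such elements exist, because the trivially valued field \(\kk(G)\) embeds
in \(\Uu\) over \(\kk\). If \(g\) is generic, then so are \(g\ve\), \(\gamma g\)
and \(g\gamma\), for all \(\ve\in\mu\) and \(\gamma\in G(\kk)\).

\begin{lem}\label{lem:place}
Let \(p\) be residually algebraic. If \(a\models p\) and \(g\) is generic, then
\(ga\) is a generic point of \(G\) over \(\kk\). For each \(f\in\kk(G)\) there is a
unique \(f_p\in\kk(G)\cup\{\infty\}\) such that
\begin{equation}\label{eq:place}
  \res f(ga)=f_p(\bar g)\qquad
  \text{for all \(a\models p\) and all generic \(g\).}
\end{equation}
\end{lem}

\begin{proof}
Fix \(a\models p\). For \(0\ne P\in\kk[G]\), the function \(x\mapsto P(xa)\) is a
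nonzero element of \(\kk(a)\otimes_\kk\kk[G]\). Let \(c,P_0\) be given by
Lemma~\ref{lem:gauss}. For generic \(g\) we have \(P_0(\bar g)\ne0\), so
\(P(ga)\ne0\). This proves the first assertion.

Let \(f=P/Q\) be nonzero, and let \(d,Q_0\) be obtained from \(Q\) in the same
way. Then \(f_p=\res(c/d)\,P_0/Q_0\) satisfies~\eqref{eq:place} for our \(a\) and
all generic \(g\). Automorphisms over \(\kk\) permute the generic elements, so it
satisfies~\eqref{eq:place} for all \(a\models p\). For \(f=0\) take \(f_p=0\).
Uniqueness holds because evaluation at \(\bar g\) is injective on \(\kk(G)\).
\end{proof}

\begin{Def}
For residually algebraic \(p\), let \(R_p=\{f_p:f\in\kk(G),\ f_p\ne\infty\}\).
\end{Def}

By~\eqref{eq:place}, evaluation at \(\bar g\) identifies \(R_p\) with the residue
field of \(\kk(ga)\). In particular, \(R_p\) is a subfield of \(\kk(G)\) containing
\(\kk\). The functions \(f_p\) record exactly the tube of \(p\):

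\begin{prop}\label{prp:tube}
Let \(p\) and \(q\) be residually algebraic. Then \(p\sim q\) if and only if
\(f_p=f_q\) for all \(f\in\kk(G)\).
\end{prop}

\begin{proof}
Let \(a\models p\) and let \(g\) be generic. Suppose that \(\ve a\models q\) with
\(\ve\in\mu\). Since \(g\ve\) is generic with residue \(\bar g\), we have
\(f_q(\bar g)=\res f(g\ve a)=f_p(\bar g)\). Thus \(f_q=f_p\).

Conversely, suppose that \(f_p=f_q\) for all \(f\), and let \(a'\models q\). The
map \(f(ga)\mapsto f(ga')\) is a \(\kk\)-isomorphism \(\kk(ga)\to\kk(ga')\), and it
preserves residues by~\eqref{eq:place}. By (Q3) it extends to an automorphism
\(\sigma\) of \(\Uu\) fixing \(\bar g\). Then \(g^{-1}\sigma(g)\in\mu\), and
\(a'=g^{-1}\sigma(g)\cdot\sigma(a)\) with \(\sigma(a)\models p\). Hence
\(p\sim q\).
\end{proof}

\begin{cor}\label{cor:stab}
Let \(p\) be residually algebraic. Then \(R_p\) is stable under left translations
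by \(G(\kk)\), and
\[
  \Stab(p)=\{h\in G(\kk):\phi(xh)=\phi(x)\text{ in }\kk(G)
  \text{ for all }\phi\in R_p\}.
\]
\end{cor}

\begin{proof}
Let \(\gamma\in G(\kk)\) and \(f'(x)=f(\gamma x)\). Applying~\eqref{eq:place} to
the generic element \(\gamma g\) gives \(f'_p(x)=f_p(\gamma x)\), which proves
stability. For \(h\in G(\kk)\) the type \(hp\) is residually algebraic, as
\(\kk(ha)=\kk(a)\). Applying~\eqref{eq:place} to the generic element \(gh\) gives
\(f_{hp}(x)=f_p(xh)\). Now use Proposition~\ref{prp:tube}.
\end{proof}

\subsection{Invariant subfields}
The next lemma involves no valuations. It is the part of the classical Galois
correspondence~\cite{AK,BB} that we need.

\begin{lem}\label{lem:galois}
Let \(\kk\subseteq R\subseteq\kk(G)\) be a field stable under left translations by
\(G(\kk)\). Let \(H\) be the group of all \(h\in G(\kk)\) such that
\(\phi(xh)=\phi(x)\) in \(\kk(G)\) for every \(\phi\in R\). Then \(H\) is Zariski
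closed, and \(\dim H=n-\trdeg(R/\kk)\).
\end{lem}

\begin{proof}
Write each \(\phi\in R\) as \(P/Q\) with \(P,Q\in\kk[G]\). Then \(H\) is defined by
the following polynomial equations in \(h\), so it is closed:
\begin{equation}\label{eq:H}
  P(zh)Q(z)=P(z)Q(zh)\qquad(\phi=P/Q\in R,\ z\in G(\kk)).
\end{equation}

Let \(x,y\in G(\Omega)\) be generic points over \(\kk\), and put \(h=x^{-1}y\).
Both \(G(\kk)\) and \(G(\kk)x\) are Zariski dense in \(G(\Omega)\), so
in~\eqref{eq:H} we may let \(z\) range over \(G(\kk)x\) instead. Thus
\(h\in H(\Omega)\) if and only if \(\phi(\gamma y)=\phi(\gamma x)\) for all
\(\phi\in R\) and \(\gamma\in G(\kk)\). By stability of \(R\), this just says that
\(\phi(y)=\phi(x)\) for all \(\phi\in R\).

Fix \(x\), and let \(E=\{\phi(x):\phi\in R\}\). We have shown that the conjugates
of \(x\) over \(E\) are exactly the points of \(xH(\Omega)\) that are generic in
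\(G\) over \(\kk\). We compute the maximum of \(\trdeg(\kk(x,y)/\kk(x))\), for
\(y\) in this set, in two ways. By the first description it is
\(\trdeg(\kk(x)/E)=n-\trdeg(R/\kk)\), attained at a conjugate independent from
\(x\) over \(E\). By the second it is \(\dim H\), attained at \(y=xh\) with \(h\) a
generic point of \(H^0\) over \(\kk(x)\). This \(y\) does belong to the set, since
\(x\), and hence \(xh\), is generic over \(\kk(h)\).
\end{proof}

To illustrate Corollary~\ref{cor:stab}, we recover the two examples
of~\cite[\S2.2]{KSY}. They are not used in the proof.

\begin{eg}
Let \(G=\SL_2\) and \(\val\alpha<0\). If \(p\) is the type of
\(a=\Mat{\alpha}{1}{0}{\alpha^{-1}}\), the second column of \(ga\) reduces to the
first column of \(\bar g\). So \(x_{11},x_{21}\in R_p\), and \(\Stab(p)\) consists of
upper unitriangular matrices. If \(p\) is the type of
\(a=\Mat{\alpha}{0}{1}{\alpha^{-1}}\), taking the ratio of the entries in each
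column of \(ga\) gives \(x_{11}/x_{21},\,x_{12}/x_{22}\in R_p\). So \(\Stab(p)\)
consists of diagonal matrices. In both cases \(\Stab(p)\) is infinite and closed by
Theorem~\ref{thm:main}, so it is the whole one-dimensional group in question.
\end{eg}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The dimension formula}
The following lemma is the well-known finite satisfiability of the generic type of
\(\OO^r\). A related search for \(\kk\)-points, in one variable, is made
in~\cite[\S4.2]{KSY}.

\begin{lem}\label{lem:point}
Let \(\kk\subseteq L\subseteq\Uu\) be a field with residue field \(\kk\), and let
\(D\subseteq\Uu^r\) be definable over \(L\). If \(D\) contains a point
\(u\in\OO^r\) whose coordinates have algebraically independent residues over
\(\kk\), then \(D\) meets \(\kk^r\).
\end{lem}

\begin{proof}
By (Q1), whether \(y\in D\) depends only on the values \(\val F(y)\), for finitely
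many nonzero \(F\in L[y]\). Apply Lemma~\ref{lem:gauss} to each of them, with
\(X=\AAA^r\). None of the resulting polynomials \(F_0\) vanishes at \(\bar u\). As
\(\kk\) is infinite, there is \(s\in\kk^r\) at which none of them vanishes. Then
\(\val F(s)=\val F(u)\) for each \(F\), so \(s\in D\).
\end{proof}

\begin{thm}\label{thm:dim}
Let \(p\) be residually algebraic. Then \(\Stab(p)\) is an algebraic subgroup of
\(G\), and
\[
  \dim\Stab(p)=\min\{\dim q:q\sim p\}.
\]
\end{thm}

\begin{proof}
Let \(r=\trdeg(R_p/\kk)\). By Corollary~\ref{cor:stab} and Lemma~\ref{lem:galois},
\(\Stab(p)\) is an algebraic subgroup of dimension \(n-r\). Fix \(a\models p\) and a
generic \(g\), and put \(b=ga\). The residue field of \(\kk(b)\) is a subfield of
\(\kk(\bar g)\), of transcendence degree \(r\) over \(\kk\).

\emph{Every \(q\sim p\) has dimension at least \(n-r\).} Choose \(\ve\in\mu\) with
\(\ve a\models q\). The point \(b(\ve a)^{-1}=g\ve^{-1}\) is rational over
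\(\kk(b,\ve a)\), so the residue field of \(\kk(b,\ve a)\) contains \(\kk(\bar g)\).
It therefore has transcendence degree at least \(n-r\) over the residue field of
\(\kk(b)\). Elements with algebraically independent residues are algebraically
independent, so
\[
  n-r\le\trdeg(\kk(b,\ve a)/\kk(b))\le\dim q.
\]

\emph{Some \(q\sim p\) has dimension at most \(n-r\).} Choose
\(f_1,\dots,f_r\in\kk(G)\) such that the elements \(f_i(b)\) lie in \(\OO\) and have
algebraically independent residues over \(\kk\). The rational map
\(f=(f_1,\dots,f_r)\) from \(G\) to \(\AAA^r\) is then dominant. By the theorem on
dimensions of fibres, there is a nonempty open \(W\subseteq G\), defined over
\(\kk\), such that \(f\) is regular on \(W\) and every nonempty fibre of \(f|_W\) has
dimension \(n-r\). Consider the \(\kk(a)\)-definable set
\[
  D=\{f(xa):x\in G(\OO),\ xa\in W(\Uu)\}.
\]
Since \(b\) is a generic point of \(G\), it lies in \(W\), and so \(f(b)\in D\). By
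Lemma~\ref{lem:point} there is \(s\in D\cap\kk^r\).

Let \(K\) be the algebraic closure of \(\kk(a)\) if \(a\notin G(\kk)\), and otherwise
that of \(\kk(t)\), for some \(t\ne0\) with \(\val t>0\). In either case \(K\) has
residue field \(\kk\), and is nontrivially valued because \(K\neq\kk\). By (Q2), the
statement \(s\in D\) has a witness in \(K\). That is, there is
\(x\in G(\OO\cap K)\) such that \(xa\) lies on the \(\kk\)-variety
\(W\cap f^{-1}(s)\). Hence \(\trdeg(\kk(xa)/\kk)\le n-r\). Finally
\(\bar x\in G(\kk)\), so the point \(a'=\bar x^{-1}xa\) lies in \(\mu\cdot a\) and
satisfies \(\kk(a')=\kk(xa)\). Its type is the required \(q\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Part (2) is immediate from Theorem~\ref{thm:dim}. If \(\Stab(p)\) is finite, the
same theorem gives \(q\sim p\) of dimension \(0\), that is, the type of a point of
\(G(\kk)\). Then \(p\subseteq\mu\cdot G(\kk)\subseteq G(\OO)\), so \(p\) is not
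centered at infinity. This proves (1).
\end{proof}

The case of curves~\cite[Theorem~1.1]{KSY} needs no separate argument. A point at
infinity of a closed irreducible curve in \(G\) determines a residually algebraic
type of dimension \(1\), centered at infinity. Its \(\mu\)-stabilizer is infinite by
(1), and has dimension at most \(1\) by Theorem~\ref{thm:dim}.

\subsection{Solvability of \texorpdfstring{\(\Stab(p)\)}{Stab}}
In~\cite[\S4.4]{KSY} solvability is deduced from the Iwasawa decomposition. We use
the geometric fact behind that decomposition, along with the observation, also made
in~\cite[\S2.5]{KSY}, that a \(\mu\)-stabilizer must fix limits.

\begin{prop}\label{prp:borel}
If \(p\) is residually algebraic, then \(\Stab(p)\) is contained in a Borel subgroup
of \(G\).
\end{prop}

\begin{proof}
Let \(B\) be a Borel subgroup. The variety \(X=G/B\) is
projective~\cite[Theorem~11.1]{Bor}, so \(X(\Uu)=X(\OO)\), and there is a residue map
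\(X(\Uu)\to X(\Omega)\). It satisfies \(\res(xy)=\bar x\bar y\) for \(x\in G(\OO)\)
and \(y\in X(\Uu)\), because the action is a morphism over \(\kk\).

For \(a\models p\), put \(z=\res(aB)\). As \(\kk(a)\) has residue field \(\kk\), we
have \(z\in X(\kk)\). So \(z\) is fixed by automorphisms over \(\kk\), and is the same
for all realizations of \(p\). If \(h\in\Stab(p)\), then \(ha=\ve a'\) with
\(\ve\in\mu\) and \(a'\models p\), whence
\[
  hz=\res(haB)=\res(\ve a'B)=\res(a'B)=z.
\]
Thus \(\Stab(p)\) lies in the stabilizer of \(z\), which is a conjugate of \(B\).
\end{proof}

Theorem~\ref{thm:dim} and Proposition~\ref{prp:borel} give part (3), and this
completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
The words ``for each type'' in the last clause of~\cite[Theorem~1.2]{KSY} must be
read under the standing hypothesis of residual algebraicity, as they are in the proof
given there. Without it, solvability fails even for types centered at infinity. Fix
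\(t\) with \(\val t<0\). By Lemma~\ref{lem:gauss} and (Q1), all generic
\(g\in\SL_2(\OO)\) have the same type over \(\kk(t)\). So the type of \((g,t)\) on
\(\SL_2\times\mathbb{G}_a\) is fixed by \(\SL_2(\kk)\).
\end{rmk}

\end{document}
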